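\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title{Measurable Dicolorings Below the Brooks Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgins proved that a Borel digraph with in-degrees and out-degrees at most $d\geq 3$ has measurable and Baire-measurable $d$-dicolorings whenever it has a $d$-dicoloring at all. We determine, for all large $d$, exactly how far the number of colors can be lowered: for $2\leq k\leq d$, the same statement holds for $k$-dicolorings if and only if $(d-k+1)(d-k+2)\leq d$. The exact threshold is new even for undirected graphs. We also show that, for every $d\geq 3$, Higgins's theorem holds with no assumption on the in-degrees.
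\end{abstract}

\maketitle

\section{Introduction}

By Brooks's theorem \cite{Bro}, a graph of maximum degree at most $d\geq 3$ that is not $d$-colorable contains a complete graph on $d+1$ vertices. In particular, the obstruction can be seen in the neighborhood of one vertex. Molloy and Reed showed that this remains so when about $\sqrt d$ colors are taken away.

\begin{thm}\cite{MR}
Let $d$ be sufficiently large, and let $b\geq 0$ satisfy $(b+2)(b+3)\leq d$. A graph of maximum degree at most $d$ is $(d-b)$-colorable if each of its closed neighborhoods is.
\end{thm}

Marks \cite{Mar} showed that Brooks's theorem is false for Borel colorings, but Conley, Marks, and Tucker-Drob \cite{CMT} proved it for measurable and Baire-measurable colorings. Using a distributed algorithm of Bamas and Esperet \cite{BE}, Bernshteyn extended their result to the range above.

\begin{thm}\label{thm:ber}\cite[Theorem~3.4]{Ber}
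Let $d$ be sufficiently large, and let $b\geq0$ satisfy $(b+2)(b+3)\leq d$. A $(d-b)$-colorable Borel graph of maximum degree at most $d$ has measurable and Baire-measurable proper $(d-b)$-colorings.
\end{thm}

This paper concerns directed graphs. A \emph{$k$-dicoloring} of a digraph colors its vertices with $0,\dots,k-1$ so that no directed cycle (\emph{dicycle}) is monochromatic. A digraph has \emph{degree at most $d$} if all its in-degrees and out-degrees are at most $d$. We call a Borel digraph on a standard Borel space $X$ \emph{measurably $k$-dicolorable} if it has a $\mu$-measurable $k$-dicoloring for every Borel probability measure $\mu$ on $X$, and a $\tau$-Baire-measurable $k$-dicoloring for every compatible Polish topology $\tau$ on $X$. Brooks's theorem for finite digraphs is due to Mohar \cite{Moh} and Harutyunyan and Mohar \cite{HM}. Higgins proved its measurable version.

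\begin{thm}\label{thm:hig}\cite[Theorem~1.6]{Hig}
Let $D$ be a Borel digraph of degree at most $d\geq 3$ that does not contain the complete symmetric digraph on $d+1$ vertices. Then $D$ is measurably $d$-dicolorable.
\end{thm}

Equivalently, such a $D$ is measurably $d$-dicolorable as soon as it is $d$-dicolorable. Our main result finds, for large $d$, all numbers of colors for which this implication holds.

\begin{thm}\label{thm:main}
There is $d_0$ such that the following holds for all $d\geq d_0$ and $2\leq k\leq d$. Put $b=d-k$.
\begin{enumerate}
\item If $(b+1)(b+2)\leq d$, then every $k$-dicolorable Borel digraph of degree at most $d$ is measurably $k$-dicolorable.
\item If $(b+1)(b+2)>d$, then there is a $k$-dicolorable symmetric Borel digraph of degree at most $d$ that has no $\mu$-measurable $k$-dicoloring and no $\tau$-Baire-measurable $k$-dicoloring, for suitable $\mu$ and $\tau$.
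\end{enumerate}
\end{thm}

For symmetric digraphs, this improves Theorem~\ref{thm:ber} by one color, and no further improvement is possible. The additional color is out of reach of fast \textsf{LOCAL} algorithms: Bamas and Esperet \cite{BE} showed that, for infinitely many $d$, coloring $n$-vertex graphs with this many colors takes $\Omega(n/d)$ rounds.

In nearly the whole range, the obstructions again lie in single neighborhoods. Write $N^{\pm}[x]$ for the set consisting of $x$ and all vertices that are both in-neighbors and out-neighbors of $x$.

\begin{thm}\label{thm:local}
Let $d\geq d_0$, $k\leq d$, and $b=d-k$, and suppose that $(b+1)(b+2)<k$. A Borel digraph $D$ of degree at most $d$ is measurably $k$-dicolorable if and only if $D[N^{\pm}[x]]$ is $k$-dicolorable for every vertex $x$.
\end{thm}

The case $k=d$ is Theorem~\ref{thm:hig} for large $d$. To our knowledge, Theorem~\ref{thm:local} is new for finite digraphs as well. The closest earlier result that we know of is due to Harutyunyan, Kawarabayashi, Picasarri-Arrieta, and Puig i Surroca \cite{HKPP}, who determined the finite obstructions for $k=d-1$ and large $d$.

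Our last result strengthens Theorem~\ref{thm:hig} in another direction and for every $d\geq3$. The digraph in it need not even be locally countable.

\begin{thm}\label{thm:out}
Let $D$ be a Borel digraph in which every out-degree is at most $d\geq3$, and which does not contain the complete symmetric digraph on $d+1$ vertices. Then $D$ is measurably $d$-dicolorable.
\end{thm}

The proof of Theorem~\ref{thm:main} does not use the undirected theorems, but it owes its plan to Molloy and Reed \cite{MR}. We take from them reducers, the contraction of color classes inside dense sets, the use of distinct colors on vertices with many neighbors in a clique, and the coloring of cliques in two passes. Our dense sets are defined through out-neighborhoods, as in \cite{HKPP}. We also use random sampling of colors in the manner of \cite{SW} and \cite{ACK}. The main new points are the treatment of arc directions and the handling of infinite nests of reducers and infinite chains of dense sets.

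\section{Preliminaries}

A \emph{Borel digraph} on a standard Borel space $X$ is an irreflexive Borel relation on $X$, whose elements are called \emph{arcs}. We write $N^+(x)$, $d^+(x)$, and $d^-(x)$ for the out-neighborhood, out-degree, and in-degree of $x$. The out-neighbors of a set $S$ are the vertices outside $S$ that receive an arc from $S$. A \emph{digon} is a pair of opposite arcs. A digraph is \emph{Eulerian} if $d^+(x)=d^-(x)$ for all $x$. A \emph{component} is a connected component of the underlying undirected graph. By compactness, a digraph is $k$-dicolorable if all its finite subdigraphs are.

An \emph{$L$-dicoloring} is a dicoloring that gives each $x$ a color from the list $L(x)$. We use the Borel greedy algorithm in the following form.

\begin{thm}\label{thm:greedy}\cite[Theorem~3.1]{Hig}
If a locally finite Borel digraph has Borel finite lists with $|L(x)|>d^+(x)$ for all $x$, then it has a Borel $L$-dicoloring.
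\end{thm}

Two further facts are standard. A Borel digraph with finite out-degrees has a Borel proper coloring with colors in $\N$: color $x$ by the first basic open set that contains $x$ and misses $N^+(x)$ \cite{KST}. Also, a Borel family of finite subsets of classes of a countable Borel equivalence relation has a Borel maximal disjoint subfamily \cite[Lemma~7.3]{KM}. Choices among finitely many options are always made with a fixed Borel linear order.

Now let $D$ be a Borel digraph of bounded degree on $X$, and fix either a measure $\mu$ or a topology $\tau$. A set is \emph{small} if it is a Borel union of components and is null or meager, respectively. An object is \emph{almost Borel} if it is defined and Borel once a small set is discarded. If $D$ is $k$-dicolorable, then an almost Borel $k$-dicoloring extends to a $\mu$-measurable or $\tau$-Baire-measurable one.

\begin{thm}[Local lemma]\label{thm:lll}
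Let the points of $X$ carry independent variables, uniform on a fixed finite set. Consider a Borel family of bad events, each determined by a bounded number of variables from one component. Suppose that each event has probability at most $p$ and shares variables with at most $\delta$ others. If $p(\delta+1)^8\leq 2^{-15}$, then some almost Borel assignment avoids all the bad events.
\end{thm}

For measure, this is \cite[Theorem~2.20]{Ber}, applied to a quasi-invariant measure that dominates $\mu$. For category, add to the underlying graph of $D$ all pairs of points that occur in a common event. Off a small set, this graph has separation index at most $1$ by \cite[Theorem~4.8(b)]{CJMST}. There the condition $p(\delta+1)^2\leq e^{-2}$ gives a Borel solution by \cite[Theorem~1.29]{BW}.

A probability is \emph{negligible} if it is at most $d^{-C}$ for each fixed $C$ once $d$ is large. In all our applications $\delta\leq d^{O(1)}$, so it is enough to check that the bad events are negligible. Our random choices have finitely many rational probabilities, so uniform variables can simulate them. We use Chernoff's bounds: if $S$ is a sum of independent variables with values in $[0,M]$ and $\mathbb ES\leq m$, then
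\[
\mathbb P(S\geq 2m)\leq e^{-m/(3M)}\quad\text{and}\quad \mathbb P(S\leq \mathbb ES-m/2)\leq e^{-m/(8M)}.
\]
These also hold for negatively associated variables \cite{DR}.

\begin{defn}
A \emph{contraction} of $D$ is a Borel family $V$ of disjoint nonempty finite subsets of $X$, each contained in a component. It need not cover $X$. The digraph $D/V$ on $V$ has an arc from $u$ to $v\neq u$ whenever $D$ has one. A set $I\subseteq V$ is \emph{safe} if $\bigcup I$ contains no dicycle of $D$. A coloring of $V$ is \emph{safe} if all its color classes are.
\end{defn}

Identifying each member of $V$ with its least point lets us apply Theorem~\ref{thm:lll} to variables indexed by $V$. We will often use the following observation.
\begin{equation}\label{eq:glue}
\text{If $I,J$ are disjoint and safe, and no arc goes from $I$ to $J$, then $I\cup J$ is safe.}
\end{equation}

\section{Definable Digraph Combinatorics}

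This section contains two list-coloring arguments. The first shows that, when the lists are long, the coloring in Theorem~\ref{thm:greedy} can be chosen so that no color is concentrated on any of a prescribed family of weighted sets. The vertices are placed on random levels of geometrically decreasing density. All levels but the last are colored randomly, and the last is too light to matter.

\begin{prop}\label{prop:spread}
Let $d$ be large, and let $d^{1/2}\leq\lambda\leq d$. Let $H$ be a Borel digraph of degree $d^{O(1)}$ on a contraction $W$ of $D$, with every arc inside a component of $D$. Let $L(u)\subseteq\{0,\dots,d-1\}$ be Borel lists with $|L(u)|>d_H^+(u)$ and $|L(u)|\geq\lambda$. Let $w_i:W\to[0,d^{0.95}]$ be a Borel family of weights with $\sum_u w_i(u)\leq\lambda d^{0.95}$. Assume that each support has size $d^{O(1)}$ and lies in one component of $D$, and that each $u$ lies in $d^{O(1)}$ supports. Then $H$ has an almost Borel $L$-dicoloring in which every color class has $w_i$-weight at most $d^{0.97}$, for every $i$.
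\end{prop}

\begin{proof}
Put $s=\lceil\log^2d\rceil$, $\eta=1/(8s)$, and $p_t=(1-\eta)^t$. Let $N$ be least with $p_N\lambda\leq d^{0.01}$. Then $N=O(\log^3d)$ and $p_N\lambda\geq d^{0.01}/2$. Give each vertex an independent level in $\{0,\dots,N\}$, which is at least $t$ with probability $p_t$. By Chernoff's bounds, each of the following fails with negligible probability, so Theorem~\ref{thm:lll} provides levels for which they all hold.
\begin{enumerate}
\item For $t\leq N$, at least $p_t(d_H^+(u)-|L(u)|/2)$ out-neighbors of $u$ have level at least $t$.
\item For $t<N$, at most $2\eta p_t|L(u)|$ out-neighbors of $u$ have level $t$.
\item For $t\leq N$, the vertices of level at least $t$ have $w_i$-weight at most $2p_t\lambda d^{0.95}$.
\end{enumerate}

Color the levels in increasing order. For $u$ of level $t$, let $L'(u)$ consist of the colors in $L(u)$ that appear on no out-neighbor of lower level. By (1),
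\[
|L'(u)|\geq |L(u)|-d_H^+(u)+p_t\bigl(d_H^+(u)-|L(u)|/2\bigr)\geq p_t|L(u)|/2.
\]
If $t<N$, let each $u$ of level $t$ draw $s$ independent uniform colors from $L'(u)$. By (2), its out-neighbors of level $t$ draw at most $|L'(u)|/2$ colors in all. So, with probability at least $1-2^{-s}$, the vertex $u$ draws a color that none of them draws, and we give $u$ such a color. By (3), the vertices drawing a given color have expected $w_i$-weight at most $4sd^{0.95}$. This weight therefore exceeds $8sd^{0.95}$ with probability at most $e^{-4s/3}$. Theorem~\ref{thm:lll} lets us avoid all these failures.

On level $N$, each list $L'(u)$ is longer than the out-degree of $u$ within the level, so we use Theorem~\ref{thm:greedy}. A monochromatic arc either goes to a higher level or stays in level $N$, so the result is a dicoloring. Each color has $w_i$-weight at most $8sNd^{0.95}+2d^{0.96}\leq d^{0.97}$.
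\end{proof}

The second argument replaces the one-ended functions used in \cite{Hig}, whose construction needs local finiteness. As in \cite[Proposition~3.1]{CMT}, we treat separately the vertices from which infinite paths of a certain kind start. Call a finite set $F$ \emph{unbalanced} if $D[F]$ is strongly connected and not Eulerian.

\begin{prop}\label{prop:unbalanced}
Let $D$ be a Borel digraph on $X$ with out-degrees at most $d$. If every strong component contains an unbalanced set, then $D$ has a Borel $d$-dicoloring.
\end{prop}

\begin{proof}
Since out-degrees are finite, the strong components are the classes of a countable Borel equivalence relation. Let $\Phi$ be a Borel maximal family of disjoint unbalanced sets, and put $B=\bigcup\Phi$. Let $\delta(x)$ be the length of a shortest directed path from $x$ to $B$, and let $\nu:X\to\N$ be a Borel proper coloring. The \emph{rank} of $x$ is $(\delta(x),\nu(x))$, ordered lexicographically. An arc \emph{ascends} if its head has larger rank than its tail. Every dicycle has an ascending arc. A vertex outside $B$ is the tail of at most $d-1$ ascending arcs, and their heads lie outside $B$.

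Let $R$ be the Borel set of $x\notin B$ from which arbitrarily long ascending paths start. First color $X\setminus(B\cup R)$ by recursion on the length of the longest ascending path from a vertex, making every ascending arc bichromatic. Next color $R$ in increasing order of rank, each vertex avoiding the colors of its out-neighbors that are already colored. This is possible because every vertex of $R$ has an out-neighbor in $R$ of larger rank. So far no dicycle is monochromatic.

The digraph that $D$ induces on $\Phi$ has finite out-degrees, so $\Phi$ is a union of countably many Borel independent sets. We treat these one after another. For $x\in F\in\Phi$, let $L(x)$ be the set of colors that do not appear on out-neighbors of $x$ when $F$ is reached. Then $|L(x)|\geq d^+_{D[F]}(x)$. Choose $v\in F$ with $d^-_{D[F]}(v)<d^+_{D[F]}(v)$. Color $F\setminus\{v\}$ from the lists in nonincreasing order of directed distance to $v$ in $D[F]$, each vertex avoiding its colored out-neighbors in $F$. Finally, give $v$ a color of $L(v)$ that is missing from its in-neighbors in $F$. This dicolors $F$, and no monochromatic arc leads from $F$ to an earlier vertex.
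\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Delete all arcs between distinct strong components, since they lie in no dicycle. Proposition~\ref{prop:unbalanced} applies to the union $Y$ of the strong components that contain an unbalanced set. A vertex outside $Y$ has in-degree at most $d$. Otherwise it lies with $d+1$ of its in-neighbors in a finite strongly connected set, and that set is unbalanced. So Theorem~\ref{thm:hig} applies to the digraph on $X$ formed by the arcs outside $Y$.
\end{proof}

\section{Measurable Dicolorings with Fewer Colors}

We begin with the negative part of Theorem~\ref{thm:main}. It uses gadgets of the kind introduced by Embden-Weinert, Hougardy, and Kreuter \cite{EHK}; compare the sharpness results in \cite{BE,Ber}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A \emph{gadget} is a finite $k$-colorable graph of maximum degree at most $d$, with a set of \emph{terminals} that is monochromatic in every proper $k$-coloring. Its \emph{capacity} is the sum of $d-\deg(x)$ over the terminals $x$. A single vertex is a gadget of capacity $d$. Given a gadget of capacity at least $d$, add a clique on $k-1$ vertices and $b+1$ new terminals. Join each clique vertex to all the new terminals and to one old terminal, keeping degrees at most $d$. This produces a gadget whose capacity is larger by $(b+1)^2-(k-1)=(b+1)(b+2)-d>0$. Hence there is a gadget $F$ of capacity at least $2(k-1)$.

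Let $\theta$ be irrational. Place a copy of $F$ at each $x\in\mathbb R/\mathbb Z$. For $1\leq j<k$, join a terminal of the copy at $x$ to a terminal of the copy at $x+j\theta$, using a fixed pattern that keeps degrees at most $d$. This Borel graph is $k$-colorable, because the terminal colors can repeat with period $k$ along each orbit. In any proper $k$-coloring, the terminal color $c(x)$ satisfies $c(x+\theta)\neq c(x)$ and $c(x+k\theta)=c(x)$. If $c$ is Lebesgue measurable or Baire-measurable, then the second property makes it constant on a conull or comeager set, contradicting the first. Replacing edges by digons gives the required digraph.
\end{proof}

From now on, $d$ is large, $k=d-b$, and $(b+1)(b+2)\leq d$. In particular, $b<\sqrt d$. We fix a Borel digraph $D$ of degree at most $d$, along with $\mu$ or $\tau$.

\begin{defn}
A \emph{reducer} in a contraction $V$ is a pair $(K,S)$ of disjoint subsets of $V$ with $|K|=k-1$ and $|S|=b+2$, such that $\{u,v\}$ is unsafe whenever $u\in K$, $v\in K\cup S$, and $u\neq v$.
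\end{defn}

Most of our work goes into the case without reducers.

\begin{thm}\label{thm:noreducer}
Let $V$ be a contraction of $D$ with no reducer, such that $D/V$ has degree at most $d$. If every set of at most $1.1d$ members of $V$ has a safe $k$-coloring, then $V$ has an almost Borel safe $k$-coloring.
\end{thm}

Until this theorem is proved, vertices and arcs are those of $D/V$ unless we say otherwise. Single vertices are safe, so by \eqref{eq:glue} an unsafe pair is joined by a digon. Put $\rho=d^{0.81}$.

\subsection*{Dense sets}
A \emph{nucleus} is a set $Z$ of at most $d$ vertices that spans at least $d^2-\rho d$ arcs, and in which every vertex has at least $0.95d$ out-neighbors. Nuclei are connected, so we may fix a Borel maximal family $(Z_i)$ of disjoint nuclei. We have $|Z_i|\geq d-\rho$. At most $\rho d$ arcs enter $Z_i$, and at most $\rho d$ arcs leave it. Let
\[
Y_i=\{v\in V:|N^+(v)\cap Z_i|\geq0.9d\}.
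\]
The sets $Y_i\supseteq Z_i$ are disjoint, and $|Y_i\setminus Z_i|\leq2\rho$. Vertices in no $Y_i$ are called \emph{sparse}.

\begin{lem}\label{lem:sparse}
The out-neighborhood of a sparse vertex spans fewer than $d^2-d^{1.8}$ arcs.
\end{lem}

\begin{proof}
Suppose that $N^+(v)$ spans at least this many arcs. At most $100d^{0.8}$ of its members have fewer than $0.99d$ out-neighbors in it. Removing them leaves a nucleus $Z$, which meets some $Z_i$. A common vertex has $0.95d$ out-neighbors in each of the two sets, so $|Z\cap Z_i|\geq0.9d$. Thus $v\in Y_i$.
\end{proof}

Partition each $Y_i$ into $k$ safe \emph{classes}, possibly empty, so as to minimize the sum of the squares of their sizes. Let $K_i$ be the set of vertices that form classes of size one. If some class is empty, then $K_i=Y_i$. Otherwise $|Y_i\setminus K_i|\leq2(|Y_i|-k)$. In both cases $|Y_i\setminus K_i|\leq5\rho$.

A class of $Y_i$ is \emph{critical} if it has more than $0.6d$ out-neighbors outside $Y_i$. The next lemma, which is where the threshold enters, shows that even a critical class has fewer than $k$.

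\begin{lem}\label{lem:critical}
Let $C$ be a critical class of $Y_i$, and put $j=b+2-|C|$. Let $s$ be the number of other classes of size at least two, and let $a$ be the number of arcs that enter $K_i$ from outside $Y_i$. Then:
\begin{enumerate}
\item any two vertices of $K_i$ are joined by a digon;
\item $j\geq1$ and $s/2+a/|K_i|\leq j$;
\item $C$ is the only critical class of $Y_i$, and it has at most $k-j$ out-neighbors outside $Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=|C|$. Each vertex of $Y_i$ has at most $0.1d$ out-neighbors outside $Y_i$, so $m\geq7$, and no class is empty. Every pair in $K_i$ is unsafe, since otherwise we could merge its two classes and split a vertex off $C$, lowering the sum of squares. This gives (1). Minimality also shows that, if $x$ lies in a class $C'$ and $C''$ is a class with $|C''|\leq|C'|-2$, then $C''\cup\{x\}$ is unsafe. By \eqref{eq:glue}, $x$ then has an out-neighbor in $C''$.

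In particular, each vertex in a class of size at least three sends arcs to all of $K_i$. Each vertex in a class of size two sends at least $0.9d-5\rho\geq\frac34|K_i|$ arcs to $K_i$. Let $p$ be the number of classes of size two. Averaging in-degrees over $K_i$ gives
\[
d\geq|K_i|-1+\sum_{|C'|\geq3}|C'|+\frac{3p}2+\frac a{|K_i|}.
\]
Since there are $k$ classes, this says that
\begin{equation}\label{eq:count}
\sum_{|C'|\geq3}(|C'|-1)+\frac p2+\frac a{|K_i|}\leq b+1.
\end{equation}
Hence $s/2+a/|K_i|\leq j$. If $j=0$, then $s=0$ and $(K_i,C)$ is a reducer. This proves (2).

Let $r$ be the number of classes of size at least $m-1$. A vertex of $C$ has an out-neighbor in each of the other $k-r$ classes. So $C$ has at most $m(b+r)$ out-neighbors outside $Y_i$. By \eqref{eq:count}, $r(m-2)\leq b+1$. If $r\geq2$, it follows that $m(b+r)\leq b^2/2+O(b+1)<0.6d$, a contradiction. Thus $r=1$, and $C$ is the unique largest class. Finally,
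\[
m(b+1)=(b+1)(b+2)-j(b+1)\leq d-j(b+1)\leq k-j.\qedhere
\]
\end{proof}

Call the index $i$ \emph{tight} if $Y_i$ has a critical class $C_i$. We then write $j_i,s_i,a_i$ for the numbers in Lemma~\ref{lem:critical}. Note that $j_i\leq b$.

\subsection*{Merging classes}
We intend to make each class monochromatic. A critical class may then forbid its color on nearly all of another dense set, and in that case we try to merge it with a class of that set.

Say that $C_i$ is \emph{attached} to $h\neq i$ if it has at least $0.9d$ out-neighbors in $Z_h$. There is at most one such $h$. The number $t_h$ of classes attached to $h$ is at most $2\rho$. Each of them sends more than $|K_h|/2$ arcs to $K_h$. So Lemma~\ref{lem:critical}(2) gives, for tight $h$,
\begin{equation}\label{eq:attached}
s_h+t_h\leq2j_h,\qquad\text{and}\qquad t_h\leq1\ \text{ if }\ j_h=1.
\end{equation}

The noncritical classes of $Y_h$, including any empty ones, are the \emph{slots} of $h$. There are $k-1$ slots if $h$ is tight, and $k$ otherwise. For $C_i$ attached to $h$, let $e_i$ be the number of its out-neighbors that lie outside $Y_i$, outside $Y_h$, and outside all classes attached to $h$. Then $e_i\leq0.1d$. The \emph{cost} of $C_i$ is $\kappa_i=e_i+j_i$.

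For each $h$, process the classes attached to $h$ in nondecreasing order of cost. A slot is \emph{open} to $C_i$ if it currently contains no out-neighbor of $C_i$. If some slot is open, \emph{insert} $C_i$ into an open slot in which the total cost of the classes inserted so far is least. The enlarged slot is safe by \eqref{eq:glue}. If no slot is open, call $C_i$ and $i$ \emph{stranded}, and put $f(i)=h$.

At most $k-j_i-e_i=k-\kappa_i$ out-neighbors of $C_i$ lie in slots of $h$, so at least $\kappa_i-1$ slots are open. When $C_i$ is inserted, its slot therefore has previous cost at most $2\rho\kappa_i/\max\{1,\kappa_i-1\}\leq4\rho$. Thus:
\begin{equation}\label{eq:cost}
\text{In each slot, the inserted classes other than the last have total cost at most $4\rho$.}
\end{equation}
The same count shows that, if $i$ is stranded, then $f(i)$ is tight and $j_i=1$. Moreover, the out-neighbors of $C_i$ outside $Y_i$ then all lie in the slots of $f(i)$, one in each.

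By \eqref{eq:attached}, at most one class is attached to a stranded index. So $f$ divides the stranded indices into \emph{chains}, which are cycles or finite, one-way infinite, or two-way infinite paths. A stranded index $i$ is \emph{sealed} if $i=f(g)$ for some $g$, and \emph{initial} otherwise. If $i=f(g)$ is sealed, then $C_g$ sends an arc to every vertex of $K_i$. By Lemma~\ref{lem:critical}(2), we have $s_i=0$ and $|K_i|=k-1$, and all arcs entering $K_i$ from outside $Y_i$ come from $C_g$.

If a chain has a last index $i$, then $f(i)$ is its \emph{root}. A root is tight and not stranded. If a chain has an initial index $i$ and a root $r$, and $C_r$ was inserted into a slot of $i$, we undo this insertion. No other class is attached to $i$, so nothing else is affected.

Now remove the stranded classes, and remove $K_i$ for every sealed $i$. The remaining vertices are partitioned into safe sets, called \emph{units}, of three kinds:
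\begin{itemize}
\item single sparse vertices;
\item the nonempty slots of unsealed indices, with the classes inserted into them;
\item the \emph{free} critical classes, namely those neither stranded nor inserted.
\end{itemize}
Here \emph{unsealed} covers all indices that are not sealed. Let $Q$ be the digraph obtained by contracting the units. For unsealed $i$, let $P_i$ consist of the nonempty slots of $i$ and, possibly, one more unit, its \emph{leader}. If $i$ is tight and not stranded, the leader is the unit containing $C_i$. If $i$ is initial and its chain has a root $r$, the leader is the unit containing $C_r$. Otherwise there is no leader.

A leader of $P_i$ is never a slot of $i$, and $|P_i|\leq k$. The units of $P_i$ cover all remaining vertices of $Y_i$ and of the classes attached to $i$.

\begin{lem}\label{lem:lift}
If $Q$ has an almost Borel $k$-dicoloring that is injective on every $P_i$, then $V$ has an almost Borel safe $k$-coloring.
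\end{lem}

\begin{proof}
Since units are safe, the dicoloring gives a safe coloring of the remaining vertices. Assign a color $\gamma$ to each chain as follows. If the chain has a root $r$, take the color of $C_r$. If it has no root but has an initial index $i$, then $|P_i|<k$, and we take the least color missing from $P_i$. Otherwise take $0$. These rules are Borel. Give $\gamma$ to every class $C_i$ of the chain. For each sealed $i$ in the chain, color $K_i$ injectively with the other $k-1$ colors.

For $i$ in the chain, no slot of $i$ or of $f(i)$ has color $\gamma$. Hence no monochromatic arc leaves $C_i$. If $i=f(g)$ is sealed, then all in-neighbors of a vertex of $K_i$ lie in $K_i\cup C_i\cup C_g$, so no monochromatic arc enters that vertex. By \eqref{eq:glue}, the coloring is safe.
\end{proof}

\subsection*{Cores}
For unsealed $i$, the \emph{core} $A_i$ consists of those $v\in K_i$ whose slot contains no inserted class, and which have at most $d^{0.9}$ in-neighbors and at most $d^{0.9}$ out-neighbors outside $Y_i$. Each such $v$ is a unit by itself and lies in no other $P_h$. For a unit $u$, put
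\[
w_i(u)=|N_Q^+(u)\cap A_i|\ \text{ if }u\notin P_i,\qquad w_i(u)=0\ \text{ if }u\in P_i.
\]

\begin{lem}\label{lem:estimates}
The following hold for all unsealed $i$.
\begin{enumerate}
\item $|A_i|\geq d-3d^{0.91}$. If $i$ is tight, at most $2j_i$ slots of $i$ lie outside $A_i$.
\item $\sum_uw_i(u)\leq2d^{1.81}$. If $i$ is tight, then $\sum_uw_i(u)\leq d^{1.55}$.
\item Let the unit $u$ be a slot that is in no core. Let $M(u)$ consist of the out-neighbors of $u$ in $Q$ and the other members of the sets $P_h$ containing $u$, leaving out the cores of these $P_h$. Then $|M(u)|\leq0.71d$.
\item $w_i(u)\leq0.91d$ for every unit $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At most $2\rho d^{0.1}=2d^{0.91}$ vertices of $Z_i$ violate the degree conditions. So $|A_i|\geq|Z_i|-5\rho-t_i-2d^{0.91}\geq d-3d^{0.91}$. If $i$ is tight, then $K_i$ is complete symmetric and has $k-1-s_i=d-O(\sqrt d)$ vertices. The degree conditions then hold throughout $K_i$, and we apply \eqref{eq:attached}.

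(2) The sum is at most the number of arcs entering $A_i$ from outside $Y_i$. This is at most $\rho d+2\rho d^{0.9}$, and for tight $i$ it is at most $a_i\leq j_ik$.

(3) Let $u$ be a slot of $h$. The set $P_h\setminus A_h$ contributes at most $3d^{0.91}$ units, and the original class contributes at most $0.6d$ further out-neighbors. Now let $C_g$ be inserted into $u$. It contributes at most $e_g$ out-neighbors outside $P_h\cup P_g$. It also makes $u$ the leader of $P_g$, and of at most $t_g\leq2j_g$ sets $P_{g'}$ with $g'$ initial and hence $j_{g'}=1$. By (1), these sets contribute at most $6j_g$ units. No other set $P_{g'}$ contains $u$. So \eqref{eq:cost}, together with $e_g\leq 0.1d$ and $j_g\leq b$ for the last inserted class, gives
\[
|M(u)|\leq3d^{0.91}+0.6d+24\rho+0.1d+6b\leq0.71d.
\]

(4) For slots outside the cores, use (3). Core vertices have $w_i(u)\leq d^{0.9}$. A sparse vertex or free critical class outside $P_i$ has fewer than $0.9d$ out-neighbors in $Z_i$, and $|A_i\setminus Z_i|\leq2\rho$.
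\end{proof}

\subsection*{Coloring the units}
Units outside the cores will avoid the colors of their out-neighbors. A core will be colored by a perfect matching, its vertices avoiding the colors of their in-neighbors. The matching exists provided that no color is forbidden on nearly all of the core, and Proposition~\ref{prop:spread} lets us ensure this.

\begin{proof}[Proof of Theorem~\ref{thm:noreducer}]
A unit $u$ is \emph{$i$-heavy} if $w_i(u)>d^{0.95}$, and \emph{heavy} if it is $i$-heavy for some $i$. There are at most $2d^{0.86}$ $i$-heavy units, and no core vertex is heavy. Form $G$ from $Q$ by adding, for each $i$, digons between all members of $P_i$ and digons between all $i$-heavy units. Each unit has $d^{O(1)}$ vertices and lies in $d^{O(1)}$ sets $P_i$, so $G$ has degree $d^{O(1)}$. By Lemma~\ref{lem:lift}, it suffices to find an almost Borel $k$-dicoloring of $G$.

Let $T$ be the union of all finite sets $F$ of nonheavy free critical classes such that every member of $F$ has at least $d^{0.6}$ out-neighbors in $Q[F]$. We may take each $F$ inside one component, so $T$ is Borel. We color the following sets in six phases.
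\begin{itemize}
\item[$W_1$:] the nonheavy sparse vertices, and the nonheavy free critical classes outside $T$.
\item[$W_2$:] the heavy sparse vertices, the heavy free critical classes, and the slots of nontight indices that are not in cores.
\item[$W_3$:] the cores of nontight indices.
\item[$W_4$:] the set $T$.
\item[$W_5$:] the slots of tight indices that are not in cores.
\item[$W_6$:] the cores of tight indices.
\end{itemize}
The \emph{$i$-load} of a color is the total $w_i$-weight of the units that have this color and are not $i$-heavy. Each phase will add at most $2d^{0.97}$ to each $i$-load, for every $i$ whose core is colored in a later phase.

Let $d^*(u)$ be the number of out-neighbors of $u$ in $G$ that belong to the same or an earlier phase. A free critical class is the leader of every $P_i$ that contains it, and the other members of such a $P_i$ lie in $W_5\cup W_6$. So Lemma~\ref{lem:critical}(3) gives $d^*(u)\leq k-1$ for nonheavy free critical classes $u$. We also have
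\begin{equation}\label{eq:roomy}
d^*(u)\leq k-d^{0.9}\qquad\text{for all }u\in W_2\cup W_5.
\end{equation}
Indeed, if $u$ is a sparse vertex or free critical class that is $i$-heavy for $n\geq1$ indices $i$, then $d^*(u)\leq d-n(d^{0.95}-2d^{0.86})$. If $u$ is a slot, then every $P_i$ containing $u$ has its core in a later phase. By Lemma~\ref{lem:estimates}(3), $u$ is $i$-heavy for at most $d^{0.05}$ indices $i$, and $d^*(u)\leq0.71d+2d^{0.91}$.

\medskip
\emph{Phase 1.} Put $H=G[W_1]=Q[W_1]$. Its out-degrees are at most $d$. Call $x\in W_1$ \emph{needy} if $d_H^+(x)\geq k$. A needy unit is a sparse vertex. We claim that $N_H^+(x)$ then contains at least $d^{1.55}$ pairs not joined by a digon.

Suppose first that $N_H^+(x)$ contains $n\geq d^{0.8}/10$ critical classes. They lie outside $T$, so every nonempty set of them has a member with fewer than $d^{0.6}$ out-neighbors in that set. Hence they span at most $nd^{0.6}$ digons, and $\binom n2-nd^{0.6}\geq d^{1.55}$. Otherwise $N_H^+(x)$ contains at least $d-d^{0.8}/9$ sparse vertices. By Lemma~\ref{lem:sparse}, they span fewer than $(d^2-d^{1.8})/2$ digons, which leaves at least $d^{1.8}/3$ pairs. This proves the claim.

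We now create repeated colors. Each $u\in W_1$ independently picks a uniform pair $(\alpha(u),\beta(u))$ from $\{0,\dots,d-1\}\times\{0,1\}$. It keeps $\alpha(u)$ as its color if $\alpha(u)<d/2$ and no $v\in N_H^+(u)$ has $\alpha(v)=\alpha(u)$ and $\beta(v)\leq\beta(u)$. Monochromatic arcs strictly increase $\beta$, so this is a partial dicoloring.

Fix a needy $x$, and put $N=N_H^+(x)$. A color less than $d/2$ is \emph{promising} if it is picked by exactly two members $u,v$ of $N$, where $\beta(u)=0$, $\beta(v)=1$, and $(v,u)$ is not an arc. By the claim, the expected number of promising colors is at least
\[
\frac d2\cdot d^{1.55}\cdot\frac1{4d^2}\Bigl(1-\frac1d\Bigr)^{d}\geq\frac{d^{0.55}}{24}.
\]
This number depends on at most $d$ picks, each of which affects it by at most $2$. By the bounded differences inequality, it is at least $d^{0.55}/50$, except with probability $\exp(-\Omega(d^{0.1}))$.

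Condition on the picks in $N$. A promising color is kept by both $u$ and $v$ if none of their out-neighbors outside $N$ picks it. This event has probability at least $(1-1/d)^{2d}\geq1/8$. For different colors, these events are decreasing functions of disjoint sets of the indicators $1_{\alpha(z)=\gamma}$, so they are negatively associated \cite{DR}. Hence, except with negligible probability, at least $d^{0.55}/800>b$ colors are kept twice in $N$.

The units that pick a given color have expected $w_i$-weight at most $2d^{0.81}$, and none of them is heavy. Their weight therefore exceeds $d^{0.96}$ with negligible probability. Use Theorem~\ref{thm:lll} to avoid all these failures.

Give each uncolored $x\in W_1$ the list of colors that are absent from its out-neighbors. It has at least $k-\lceil d/2\rceil\geq d^{0.9}$ members. It is also longer than the number of uncolored out-neighbors of $x$ in $H$; for needy $x$, this is because $b+1$ colors are repeated. Finish the phase by Proposition~\ref{prop:spread} with $\lambda=d^{0.9}$. Its weight hypothesis holds by Lemma~\ref{lem:estimates}(2).

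\medskip
\emph{Phases 2, 4, and 5.} Give each unit of the current set $W$ the list of colors that are absent from its colored out-neighbors in $G$. Since $d^*(u)<k$, the list is longer than the out-degree of $u$ in $G[W]$. In Phases 2 and 5, it has at least $d^{0.9}$ members by \eqref{eq:roomy}. We apply Proposition~\ref{prop:spread} with $\lambda=d^{0.9}$, after setting $w_i$ to zero on the $i$-heavy units. In Phase 4, the list has at least $d^{0.6}$ members by the definition of $T$. Only tight indices matter now, so Lemma~\ref{lem:estimates}(2) allows us to take $\lambda=d^{0.6}$. No monochromatic arc leads from the newly colored units to earlier ones, so we still have a partial dicoloring.

\medskip
\emph{Phases 3 and 6.} Let $W$ be the current set, let $A_i\subseteq W$, and put $n=|A_i|$, so that $0.99d\leq n\leq k$. The set $P_i\setminus A_i$ is already colored injectively. Fix a set $\Gamma_i$ of $n$ colors that do not appear on it.

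Let each vertex of $W$ \emph{mark} each color independently with probability $q=1/\lceil d^{0.91}\rceil$. By Chernoff's bounds, each of the following fails with negligible probability.
\begin{enumerate}
\item For an unsealed $h$ and a color $\gamma$, the vertices that mark $\gamma$ have $w_h$-weight at most $d^{0.96}$.
\item For $v\in A_i$, the in-neighbors of $v$ in $W\setminus A_i$ make at most $2d^{0.99}$ marks in total.
\end{enumerate}
In (1), the terms are at most $d^{0.9}$ and the mean is at most $2d^{0.9}$. In (2), the mean is at most $d^{0.99}$.

Condition on the marks outside $A_i$, assuming (1) for $h=i$ and all colors, and (2) for all $v\in A_i$. Join $v\in A_i$ to $\gamma\in\Gamma_i$ if no in-neighbor of $v$ outside $P_i$ has the color $\gamma$ or marks it. In this bipartite graph, each $v$ misses at most $3d^{0.99}$ colors. Each color has $i$-load at most $10d^{0.97}$ and appears on at most one $i$-heavy unit. By Lemma~\ref{lem:estimates}(4), it misses at most $0.91d+10d^{0.97}+d^{0.96}\leq0.92d$ vertices. So it has at least $0.07d$ neighbors.

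Consider $S\subseteq A_i$ and $R\subseteq\Gamma_i$ with $|S|+|R|=n+1$, and put $r=\min\{|S|,|R|\}$. If $|R|\geq0.03d$, there are at least $|S||R|/2\geq rn/4$ edges between $S$ and $R$. Otherwise $|A_i\setminus S|<0.03d$, and there are at least $0.04d|R|$ such edges. In both cases there are at least $rd/25$. By Hall's theorem, the probability that the marked edges contain no perfect matching is at most
\[
\sum_{r\geq1}2n^{2r}e^{-qrd/25},
\]
which is negligible.

By Theorem~\ref{thm:lll}, we may choose the marks so that (1) and (2) always hold and every core in $W$ has a marked perfect matching. Color the cores by these matchings. No monochromatic arc of $G$ enters a vertex of $W$ from a unit colored so far, so we still have a partial dicoloring. By (1), the loads increase by at most $d^{0.96}$. After Phase 6, all of $G$ is colored.
\end{proof}

\subsection*{Removing reducers}
A reducer forces its set $S$ to be monochromatic, and contracting $S$ may create further reducers. We carry out $\omega$ rounds of contraction and then color the pieces that result.

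\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Assume that $D$ is $k$-dicolorable. We define contractions $V_n$, starting from the family $V_0$ of all singletons, with two properties. First, every $k$-dicoloring of $D$ is constant on each member of $V_n$. Second, for each $u\in V_n$, at most $d$ arcs of $D$ go from $u$ to other members, and at most $d$ come to $u$ from other members.

Let $(K,S)$ be a reducer in $V_n$. Every safe $k$-coloring is injective on $K$ and constant on $S$, so $S$ is safe. A member of $K$ is joined by digons to the $d$ other members of $K\cup S$, so it has no further neighbors. If two reducers $(K,S)$ and $(K',S')$ share a member $v$, then $K\cup K'\subseteq N^+(v)\cup\{v\}$. Hence $K\cap K'\neq\emptyset$, and so $K\cup S=K'\cup S'$. Since $S$ and $S'$ are safe, the two reducers coincide.

Form $V_{n+1}$ by \emph{deleting} the members of $K$ and replacing $S$ by $\bigcup S$, for all reducers at once. A member of $S$ has at most $b+1$ arcs in each direction to members outside $K$. Since $(b+1)(b+2)\leq d$, both properties persist.

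This process partitions $X$ into \emph{pieces} of three kinds. These are the deleted sets, the \emph{stable} sets that belong to $V_n$ for all large $n$, and the infinite unions of strictly increasing sequences of members. Every $k$-dicoloring of $D$ is constant on each piece, so no piece contains a dicycle.

\emph{Stable pieces.} Any finitely many stable pieces belong to $V_n$ for all large $n$. So the stable pieces form a contraction of degree at most $d$ with no reducer. Color them by Theorem~\ref{thm:noreducer}.

\emph{Infinite pieces.} At most $b+1$ arcs go from an infinite piece $U$ to other undeleted pieces. Indeed, given finitely many such arcs, choose $n$ so that their tails lie in one member of $S$ for a reducer $(K,S)$ of $V_n$. Their heads are not in $\bigcup K$, so there are at most $b+1$ of them. The same bound holds for entering arcs.

Give color $0$ to each infinite piece with no such outgoing arc. Each other infinite piece has a Borel representative, namely the least tail of such an arc. These pieces span a Borel digraph of degree at most $b+1$. Dicolor it by Theorem~\ref{thm:greedy}, allowing each piece only colors that are absent from the colored undeleted pieces to which it sends arcs. This is possible since $k>2(b+1)$. Now no dicycle within the undeleted pieces is monochromatic.

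\emph{Deleted pieces.} For $u\in K$, where $(K,S)$ is a reducer in some $V_n$, let $\pi(u)$ be the piece containing $\bigcup S$. Suppose that we have Borel bijections $\iota:K\to\{1,\dots,k-1\}$ for all these $K$. We seek a coloring $c$ satisfying
\[
c(u)=\begin{cases}0&\text{if }c(\pi(u))=\iota(u),\\ \iota(u)&\text{otherwise.}\end{cases}
\]
Then $c$ is injective on $K\cup\{\pi(u)\}$. If $\pi(u)$ is deleted and $\iota(\pi(u))\neq\iota(u)$, the rule forces $c(u)=\iota(u)$. So it determines $c(u)$ by a finite recursion, unless $u,\pi(u),\pi^2(u),\dots$ are all deleted and have the same value of $\iota$. Call such an orbit \emph{bad}.

Fix one Borel choice of $\iota$. For $z\in2^{\N}$, obtain $\iota_z$ by shifting $\iota$ cyclically by one step on the sets $K$ deleted from $V_n$, for every $n$ with $z(n)=1$. Deletion times strictly increase along an orbit. Hence the set of $z$ for which a given infinite orbit is bad is null and meager. A component contains only countably many orbits. By Fubini's theorem or the Kuratowski--Ulam theorem, there is $z$ such that the components with a bad orbit form a small set. With this $\iota_z$, the coloring $c$ is almost Borel.

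Suppose that a monochromatic dicycle meets a deleted piece. Choose such a piece $u$ with the earliest deletion time $n$, and let $(K,S)$ be its reducer. The dicycle lies in $\bigcup V_n$ and is not contained in $u$. So it has an arc from $u$ to another member of $K\cup S$. That member has a different color, a contradiction. Thus $c$ is an almost Borel $k$-dicoloring of $D$.
\end{proof}

For the last proof we need a theorem of Stehl\'ik \cite{Ste}: if a finite digraph has dichromatic number $m$, every proper induced subdigraph has smaller dichromatic number, and the complement is connected, then the digraph has at least $2m-1$ vertices. The complement is connected exactly when there is no partition into two nonempty parts that are completely joined by digons.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
One direction is immediate. For the other, by Theorem~\ref{thm:main}(1) it suffices to show that $D$ is $k$-dicolorable. If it is not, let $F$ be a minimal finite induced subdigraph that is not $k$-dicolorable.

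Suppose that $F$ has a reducer $(K,S)$. Then $K\cup S=N^{\pm}[x]$ for $x\in K$. This set is $k$-dicolorable, so $S$ is safe. Dicolor $F-(K\cup S)$. The set $S$ has at most $(b+1)(b+2)<k$ out-neighbors there, so we may give it a color missing from them. Giving $K$ the other $k-1$ colors completes a dicoloring of $F$, a contradiction.

So $F$ has no reducer. By minimality and Theorem~\ref{thm:noreducer}, applied with the uniform measure on $F$, we have $|F|\leq1.1d<\frac32(k+1)$. The components of the complement of $F$ induce vertex-critical digraphs whose dichromatic numbers sum to $k+1$. Such a part with more than one vertex has dichromatic number $m\geq2$, and hence at least $2m-1\geq\frac32m$ vertices. So some part is a single vertex $x$. Then $F\subseteq N^{\pm}[x]$, a contradiction.
\end{proof}

\section{Future Directions}

We leave two problems open.

\textbf{Unbounded in-degrees.} Theorem~\ref{thm:out} removes the bound on in-degrees only when $k=d$. Our proof of Theorem~\ref{thm:main} uses that bound to limit both the arcs entering a dense set and the dependencies in the local lemma.

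\begin{quest}
Does Theorem~\ref{thm:main}(1) hold when only the out-degrees are at most $d$?
\end{quest}

\textbf{Small degrees.} The proof of Theorem~\ref{thm:main}(2) works for every $d\geq2$, while the proof of part (1) needs a very large $d_0$. Part (1) is false for $d=k=2$, as an irrational rotation shows. For $3\leq d\leq5$ it is Theorem~\ref{thm:hig}.

\begin{quest}
Does Theorem~\ref{thm:main} hold with $d_0=3$?
\end{quest}

\end{document}
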